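\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amsfonts,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\numberwithin{equation}{section}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\epsilon}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\vr}{\varphi}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Convex potentials without elliptic periodic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ekeland's conjecture asserts that every compact convex energy surface carries an elliptic closed orbit. Shibata and Wang recently disproved it in class $C^2$, using large perturbations of ellipsoids that depend on both positions and momenta. We show that it also fails for Newton's equation, and arbitrarily close to harmonic oscillators. Take any convex mechanical system and add sufficiently many oscillators whose frequencies fill an interval $[a,b]$ with $b>2a$. Then an arbitrarily $C^2$-small change of the potential removes every elliptic periodic orbit from a given energy level. The constant two is optimal. Applications include a sharp threshold for the harmonic chain.
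\end{abstract}

\maketitle

\section{Introduction}

Let $V:\R^n\to\R$ be a potential of class $C^2$ whose Hessian is bounded and uniformly positive. For $E>\min V$, the solutions of Newton's equation
\[
\ddot q=-\nabla V(q)
\]
with energy $E$ fill the compact strictly convex hypersurface $\Sigma_E=\{\frac12|p|^2+V(q)=E\}\subset\R^{2n}$. Up to reparametrization they are the orbits of its Reeb flow. A periodic orbit is \emph{elliptic} if all its Floquet multipliers lie on the unit circle.

Elliptic orbits are the only candidates for linearly stable periodic motion. In smooth systems they are generically surrounded by invariant tori of positive total measure. Ekeland's conjecture \cite{Ek}, that every convex hypersurface carries one, was therefore seen as an obstruction to Boltzmann's ergodic hypothesis for natural Hamiltonian systems; see the introduction of \cite{AM}. It was proved under a pinching condition by Ekeland \cite{Ek86} and under central symmetry by Dell'Antonio, D'Onofrio and Ekeland \cite{DDE}. Abreu and Macarini \cite{AM} extended both results to dynamically convex contact forms. The conjecture also holds when there are finitely many closed orbits \cite{LZ,CGG}.

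In general it is false. Shibata \cite{Sh} constructed a strictly convex $C^2$ hypersurface in $\R^4$ with only hyperbolic closed orbits, and Wang \cite{Wa} did the same in every higher dimension. These examples start from an ellipsoid and change its Hessian by an amount of order one, in thin tubes of phase space. They leave two questions open. Does the conjecture hold for the systems that motivated it, those of the form kinetic plus potential energy? Does it hold in a neighborhood of the ellipsoids whose size is independent of the dimension?

The goal of this work is to answer both questions in the negative, and to locate exactly where the conjecture stops being true. If the frequencies of $V$ are pinched with ratio at most two, there is always an elliptic orbit. Beyond that ratio, in high dimension, an arbitrarily small anharmonicity can remove all of them. The reason is that many oscillators supply, along every short periodic orbit, multipliers that are about to collide. Along long orbits a collision is cheap in any case.

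We should say at once what is not proved. As in \cite{Sh,Wa}, our examples are only of class $C^2$. They require $n$ to be large and concern one energy level. We do not decide the conjecture for $C^\infty$ potentials, and we make no claim about ergodicity.

\section{Statement of the results}

\subsection{Conventions}
Periodic orbits always have the energy $E$ under consideration, and they may be iterated. An orbit is \emph{simple} if it is taken with its minimal period. It is \emph{non-degenerate} if its linearized Poincar\'e map on $\Sigma_E$ does not have the eigenvalue one. Matrices carry the operator norm, and $\|\cdot\|$ applied to a matrix valued function is the supremum of this norm. A finite subset of $[a,b]$ is \emph{$\delta$-dense} if it meets every open subinterval of length $\delta$.

\subsection{Statement of the main results}
Fix $0<a<b$ and write $q=(x,z)\in\R^k\times\R^{n-k}$. Consider
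\begin{equation}\label{eq:V0}
V_0(x,z)=U(x)+\frac12\sum_{j=1}^{n-k}\om_j^2z_j^2,\qquad a^2\le D^2U\le b^2,\qquad \om_j\in[a,b],
\end{equation}
where $U$ is smooth. The case $k=0$, a harmonic oscillator, is allowed.

\vskip .2cm\noindent
{\bf Theorem A.} {\it Suppose that $b>2a$. There is a constant $c>0$, depending only on $a$ and $b$, with the following property. Let $0<\ep\le1$ and assume that the frequencies $\om_j$ are $\delta$-dense in $[a,b]$ with $(k+1)\delta\le c\,\ep^8$. Then for every $E>\min V_0$ there is a compactly supported $W\in C^2(\R^n)$, as small as we please in the $C^1$-norm, such that $\|D^2W\|\le\ep$ and $V_0+W$ has no elliptic periodic orbit with energy $E$.}
\vskip .2cm

Any smooth $U$ with bounded and uniformly positive Hessian satisfies \eqref{eq:V0} for some $a$ and $b>2a$. Thus every such system, however stable, loses all its elliptic orbits under an arbitrarily weak coupling to a large enough finite family of oscillators.

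The second result shows that the hypothesis $b>2a$ cannot be improved. It is the counterpart for potentials of Ekeland's pinching theorem, and follows from standard index theory.

\vskip .2cm\noindent
{\bf Theorem B.} {\it Let $V\in C^2(\R^n)$, $n\ge2$, satisfy $a^2\le D^2V\le b^2$ with $b\le 2a$. Then every energy level above the minimum of $V$ carries an elliptic periodic orbit.}
\vskip .2cm

The third result is a step in the proof of Theorem A. It holds for every $n\ge2$, and says that in class $C^2$ only short orbits can force ellipticity.

\vskip .2cm\noindent
{\bf Theorem C.} {\it For every $\Lambda\ge1$ there is a constant $C$, independent of $n$, with the following property. Let $V$ be smooth with $\Lambda^{-1}\le D^2V\le\Lambda$, and let $E>\min V$ and $\tau\ge C$. Suppose that $V$ has no elliptic orbit with energy $E$ and period at most $\tau$. Then there is a compactly supported $W\in C^2(\R^n)$, as small as we please in the $C^1$-norm, such that $\|D^2W\|\le C/\tau$ and $V+W$ has no elliptic orbit with energy $E$.}
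\vskip .2cm

\begin{remark}
The overall scheme is due to Shibata \cite{Sh}, who was inspired by \cite{CGH}. One treats the periods in geometric blocks, keeps each orbit in place, changes the Hessian along it by $O(1/\text{period})$ without meeting the multiplier one, and localizes with a logarithmic cutoff. The linear deformations in \cite{Sh,Wa} use arbitrary quadratic Hamiltonians, and their first steps are large. A potential only gives us quadratic forms in the positions. It also acts on every orbit that crosses its support, and it acts twice on a brake orbit. The new ingredients are the estimates of Section \ref{sec:estimates} and the deformation of Section \ref{sec:collision}.
\end{remark}

\subsection{Applications}

\begin{corollary}\label{cor:pinching}
Let $\kappa\ge1$. Every energy level above the minimum of every $C^2$ potential with $1\le D^2V\le\kappa^2$, in every dimension, carries an elliptic periodic orbit if and only if $\kappa\le2$.
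\end{corollary}

Our next application concerns the harmonic chain with pinning constant $\mu>0$,
\[
V_{\mu,n}(q)=\frac12\sum_{j\in\Z/n\Z}\big(\mu q_j^2+(q_{j+1}-q_j)^2\big).
\]

\begin{corollary}\label{cor:chain}
If $\mu>4/3$, there is $\ep_0>0$ such that, for every $n\ge2$ and every $W\in C^2(\R^n)$ with $\|D^2W\|\le\ep_0$, each energy level above the minimum of $V_{\mu,n}+W$ carries an elliptic orbit. If $\mu<4/3$, then for every large $n$ and every $E>0$ there is $W\in C^2(\R^n)$ with $\|D^2W\|\le C(\mu)\,n^{-1/8}$ such that $V_{\mu,n}+W$ has no elliptic orbit with energy $E$.
\end{corollary}

\begin{remark}
The perturbation $W$ is not of nearest neighbor type. The energy surfaces in the second statement are strictly convex, and after a linear change of variables they converge to ellipsoids in the sense of the Hessian as $n\to\infty$. In particular they are almost centrally symmetric. So the symmetry hypothesis in \cite{DDE,AM} cannot be replaced by approximate symmetry with a tolerance independent of the dimension.
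\end{remark}

For bounded periods the phenomenon is robust and occurs in the analytic category.

\begin{corollary}\label{cor:analytic}
In the setting of Theorem A with $k=0$, let $\tau>0$. There is a real analytic potential $V$ with $\|D^2V-D^2V_0\|\le\ep$ such that no potential sufficiently $C^2$-close to $V$ has an elliptic orbit with period at most $\tau$ and energy sufficiently close to $E$.
\end{corollary}

\vskip .2cm\noindent
{\bf Organization of the paper.} Section \ref{sec:linear} describes the linearized flow and proves the two basic estimates. In Section \ref{sec:collision} we destroy the ellipticity of one orbit at the linear level. Section \ref{sec:potential} realizes this by a change of the potential. Theorems A and C are proved in Section \ref{sec:AC}, and Theorem B and the applications in Section \ref{sec:B}.

\section{The linearized flow}\label{sec:linear}

In Sections \ref{sec:linear}--\ref{sec:potential}, $V$ is smooth, $\Lambda^{-1}\le D^2V\le\Lambda$, $n\ge2$ and $E>\min V$. Given a periodic orbit $\ga$ with period $T$, set $H(t)=D^2V(\ga(t))$. Then $\dddot\ga=-H\dot\ga$, so $\int|\ddot\ga|^2=\int\la H\dot\ga,\dot\ga\ra$. Wirtinger's inequality gives
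\begin{equation}\label{eq:period}
T\ge 2\pi\|H\|^{-1/2}.
\end{equation}

\subsection{Admissible perturbations}
We call $\ga$ a \emph{brake orbit} if $\dot\ga$ vanishes somewhere. In that case we assume $\dot\ga(0)=0$, so that $\ga$ is even. The image of $\ga$ in $\R^n$ is its \emph{trace}. The reversed orbit $\ga(-t)$ has the same trace and the same multipliers, and we treat the two together.

Let $\Pp$ be a finite set of simple orbits and let $\ga\in\Pp$. A time $t$ is \emph{free} if three conditions hold:
\begin{itemize}
\item $\dot\ga(t)\ne0$;
\item $\ga(t)$ lies on no other trace of $\Pp$;
\item $\ga(t')=\ga(t)$ only for $t'\equiv t$, or for $t'\equiv\pm t$ if $\ga$ is a brake orbit, modulo $T$.
\end{itemize}
All but finitely many times modulo $T$ are free. Indeed, the speed at a point is determined by the energy. Hence two arcs of orbits that are tangent at a point, or that meet at a rest point, agree up to a time shift and a reversal. All other intersections are non-tangential and therefore isolated.

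A smooth $T$-periodic path $\beta(t)$ of real symmetric matrices is \emph{admissible} if $\beta\dot\ga=0$, its support consists of free times, and it is even when $\ga$ is a brake orbit. Consider
\begin{equation}\label{eq:jacobi}
\ddot\xi+(H+\beta)\xi=0 .
\end{equation}
Since $\dot\ga$ is a solution, the flow of \eqref{eq:jacobi} preserves the nowhere vanishing vector $X=(\dot\ga,\ddot\ga)$ and its symplectic orthogonal $X^\om$. It therefore acts on the symplectic spaces $\V_t=X(t)^\om/\R X(t)$, which have dimension $2m$ with $m=n-1$. Let $M(\beta)$ be the induced time $T$ map of $\V_0$. Then $M(0)$ is the linearized Poincar\'e map of $\ga$. The multipliers of \eqref{eq:jacobi} are the eigenvalues of $M(\beta)$ together with $1,1$.

Where $\dot\ga\ne0$, let $e=\dot\ga/|\dot\ga|$, let $\Pi$ be the orthogonal projection onto $e^\perp$, and put $Dy=\Pi\dot y$. Write a solution lying in $X^\om$ as $\xi=y+\alpha\dot\ga$ with $y=\Pi\xi$. The relation $\la\dot\ga,\dot\xi\ra=\la\ddot\ga,\xi\ra$ reads $\dot\alpha=2\la\dot e,y\ra/|\dot\ga|$. Projecting \eqref{eq:jacobi} then gives
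\begin{equation}\label{eq:normal}
D^2y+Ky=0,\qquad K=\Pi(H+\beta)\Pi+3\,\dot e\otimes\dot e .
\end{equation}
The map $\xi\mapsto(y,Dy)$ identifies $\V_t$ with $e^\perp\oplus e^\perp$ and preserves the symplectic form. In a parallel orthonormal frame of $e^\perp$, equation \eqref{eq:normal} becomes $\ddot y+Ky=0$.

\subsection{The Krein form}
We extend $\la\cdot,\cdot\ra$ to a Hermitian product, linear in the first variable. The Krein form on $\V_t\otimes\C$ is
\[
\G\big((\xi,\dot\xi),(\zeta,\dot\zeta)\big)=-i\big(\la\dot\xi,\zeta\ra-\la\xi,\dot\zeta\ra\big).
\]
It is Hermitian and non-degenerate, it is preserved by \eqref{eq:jacobi}, and $\G(v,v)=2\im\la Dy,y\ra$.

Choose a smooth $\psi:\R/T\Z\to[0,1]$, not identically zero, such that $B=\psi\Pi$ is admissible. The set $\{\psi\ne1\}$ can be given arbitrarily small measure. Fix an admissible $\beta_0$ and define
\[
M_s=M(\beta_0+sB),\qquad Q_s(v,w)=\int_0^T\la B\xi_v,\xi_w\ra\,dt .
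\]
Here $\xi_v$ is a solution of \eqref{eq:jacobi}, with $\beta=\beta_0+sB$, that represents $v\in\V_0\otimes\C$. By \eqref{eq:normal}, $Q_s$ is positive definite. Differentiating $\G$ along solutions gives
\begin{align}
\G(\partial_sM_sv,M_sw)&=i\,Q_s(v,w) &&(s\in\R),\label{eq:derivative}\\
\G(M_sv,M_sv)-\G(v,v)&=-2\im s\;Q_s(v,v) &&(s\in\C).\label{eq:complex}
\end{align}
In particular, $M_s$ has no eigenvalue on the unit circle when $s$ is not real.

For $s,\theta\in\R$, consider the Hermitian form
\[
q_{\theta,s}(\xi)=\int_0^T\big(|\dot\xi|^2-\la(H+\beta_0+sB)\xi,\xi\ra\big)\,dt
\]
on the functions $\xi\in H^1([0,T],\C^n)$ with $\xi(T)=e^{i\theta}\xi(0)$. For $\theta\notin2\pi\Z$ it is degenerate exactly when $e^{i\theta}$ is an eigenvalue of $M_s$. So its Morse index $\ind q_{\theta,s}$ is constant on any interval of $s$ on which this does not happen.

\subsection{Two estimates}\label{sec:estimates}
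The first estimate will be used for long orbits.

\begin{lemma}\label{lem:long}
There is $c_0>0$, depending only on $\Lambda$, with the following property. If $T\ge2$, $\|\beta_0\|\le1$, $s\in[-1,1]$ and $\{\psi\neq1\}$ has measure at most $c_0$, then
\[
Q_s(v,v)\ge c_0T\,|\G(v,v)|\qquad\text{for all }v.
\]
\end{lemma}

\begin{proof}
All constants in this proof depend only on $\Lambda$. Put $h=E-\min V$. Then $|\ddot\ga|^2\le2\Lambda h$, and $|\ddot\ga|^2\ge h/\Lambda$ whenever $|\dot\ga|^2\le h$. Suppose that $|\dot\ga|\le\rho\sqrt h$ on $[t,t+1]$, with $\rho\le1$. Since $|\dddot\ga|\le\Lambda|\dot\ga|$, we get
\[
2\rho\sqrt h\ge|\dot\ga(t+1)-\dot\ga(t)|\ge\sqrt{h/\Lambda}-\Lambda\rho\sqrt h/2 .
\]
This is false for a small constant $\rho$. Hence $[0,T]$ contains at least $T/4$ disjoint intervals $I$, of a fixed length $\ell$, on which $|\dot\ga|\ge\rho\sqrt h/2$. On these intervals $|\dot e|$ and $\|K\|$ are bounded by a constant.

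Decreasing $\ell$, we may assume that a solution of $\ddot y+Ky=0$ on $I$ differs from its first order Taylor polynomial by a small fraction of the size of that polynomial. Consequently
\[
\sup_I\big(|y|^2+|\dot y|^2\big)\le C\int_I|y|^2 .
\]
If $\{\psi\ne1\}$ has measure at most $1/(2C)$, then
\[
\int_I\psi|y|^2\ge\frac12\int_I|y|^2\ge\frac{1}{2C}|\G(v,v)|.
\]
Summing over the intervals proves the lemma.
\end{proof}

The second estimate will be used for short orbits. It is the only place where the oscillators and the inequality $b>2a$ enter.

\begin{lemma}\label{lem:short}
Let $V_0$ be as in \eqref{eq:V0}, with $b>2a$ and $\delta$-dense frequencies. There are $0<c_1\le1/2$ and $C_1>0$, depending only on $a$ and $b$, with the following property. Suppose that $\|D^2V-D^2V_0\|\le d$, $\|\beta_0\|\le\delta$, $T_*\ge\max(1,T)$ and
\begin{equation}\label{eq:sbar}
\bar s:=8(d+\delta)+C_1(k+1)\delta T_*\le c_1/T_* .
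\end{equation}
If the measure of $\{\psi\ne1\}$ is small enough in terms of $T$ and $b$, then
\[
\ind q_{\theta,-\bar s}<\ind q_{\theta,0}<\ind q_{\theta,\bar s}
\]
either for $\theta=\pi$ or for all sufficiently small $\theta>0$.
\end{lemma}

\begin{proof}
Put $d'=d+\delta$. Let $q^0$ be the form $q_{\theta,0}$ with $H+\beta_0$ replaced by $D^2V_0(\ga(t))$. Writing $\|\xi\|$ for the $L^2$-norm, we have $|q_{\theta,0}(\xi)-q^0(\xi)|\le d'\|\xi\|^2$.

Call a number $\nu\in(\theta+2\pi\Z)/T$ \emph{low} if $\nu^2\le b^2+1$, and \emph{high} otherwise. The number $R$ of low values is at most a constant times $T_*$. Let $F$ be spanned by the functions $e^{i\nu t}u$ with $\nu$ low and $u\in\{0\}\times\C^{n-k}$. Let $F'$ be the closed span of the functions $e^{i\nu t}u$ with $\nu$ high and $u\in\C^n$. The spaces $F$ and $F'$ are orthogonal both in $L^2$ and for $q^0$, and their sum has codimension $kR$. On $F'$ we have $q^0(\xi)\ge\|\xi\|^2$. On $F$ the form $q^0$ is diagonal with eigenvalues $\nu^2-\om_j^2$. Let $N(r)$ be the number of these eigenvalues that are smaller than $r$. Then
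\begin{equation}\label{eq:ind0}
N(-d')\le\ind q_{\theta,0}\le N(d')+kR .
\end{equation}

\smallskip\noindent{\bf Step 1: the effect of $B$.}
We have $\mathrm{Id}-B=(1-\psi)\Pi+e\otimes e$ almost everywhere. Every $\xi\in F$ satisfies $|\xi(t)|^2\le(R/T)\|\xi\|^2$. So the first term contributes at most $\frac14\|\xi\|^2$ to $\int\la(\mathrm{Id}-B)\xi,\xi\ra$, once $\{\psi\ne1\}$ has measure at most $T/(4R)$. The non-negative form $\int|\la\xi,e\ra|^2$ has trace at most $R$ on $F$, so at most $4R$ of its eigenvalues exceed $\frac14$. Hence there is a subspace $F_0\subset F$ of codimension at most $4R$ on which
\[
\int\la B\xi,\xi\ra\ge\tfrac12\|\xi\|^2 .
\]
On $F_0$ we have $q_{\theta,\bar s}(\xi)\le q^0(\xi)+(d'-\bar s/2)\|\xi\|^2$. Therefore
\begin{equation}\label{eq:indplus}
\ind q_{\theta,\bar s}\ge N(\bar s/4-d')-4R .
\end{equation}
Now let $\xi=\xi_1+\xi_2\in F_0\oplus F'$. Since $0\le B\le\mathrm{Id}$, we have $\la B\xi,\xi\ra\ge\frac12\la B\xi_1,\xi_1\ra-|\xi_2|^2$. Hence
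\[
q_{\theta,-\bar s}(\xi)\ge q^0(\xi_1)+(\bar s/4-d')\|\xi_1\|^2+(1-d'-\bar s)\|\xi_2\|^2 .
\]
The last coefficient is non-negative, so
\begin{equation}\label{eq:indminus}
\ind q_{\theta,-\bar s}\le N(d'-\bar s/4)+(k+4)R .
\end{equation}
By \eqref{eq:ind0}--\eqref{eq:indminus}, it suffices to find more than $(k+4)R$ eigenvalues $\nu^2-\om_j^2$ in each of the open intervals $I=(d',\bar s/4-d')$ and $-I$.

\smallskip\noindent{\bf Step 2: a resonance.}
By \eqref{eq:period},
\[
T(b-a)\ge\frac{2\pi(b-a)}{\sqrt{b^2+d}} .
\]
Since $b>2a$, for small $c_1$ the right hand side is at least $\pi+2\eta$, where $\eta>0$ depends only on $a$ and $b$. So there is an integer $l$ such that $\nu_0=l\pi/T$ lies in $[a+\eta/T_*,\,b-\eta/T_*]$.

If $c_1$ is small, the positive numbers $\om$ with $\nu_0^2-\om^2\in I$ form an interval contained in $[a,b]$. Its length is at least $|I|/(2b)=C_1(k+1)\delta T_*/(8b)$. The same holds for $-I$. If $C_1$ is large, each of these two intervals contains more than $(k+4)R$ of the frequencies $\om_j$. If $l$ is odd, take $\theta=\pi$ and $\nu=\nu_0$. If $l$ is even, take any small $\theta>0$ and $\nu=\nu_0+\theta/T$.
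\end{proof}

\section{Collisions of multipliers}\label{sec:collision}

A symplectic matrix is \emph{strongly stable} if it is elliptic and $\G$ is definite on each generalized eigenspace. By Krein's theory this is an open condition, and it excludes the eigenvalues $\pm1$; see \cite{YS} or \cite[Chapter I]{Ek}. For a strongly stable matrix on $\V_0$, let
\[
0<\vr_1\le\dots\le\vr_m<2\pi
\]
be the arguments of the eigenvalues on whose eigenspaces $\G$ is positive, repeated with multiplicity. The other eigenvalues are the $e^{-i\vr_j}$. Thus $\vr_i+\vr_j\ne2\pi$ for all $i$ and $j$.

On an interval on which $M_s$ is strongly stable, its eigenvalues and eigenvectors have locally analytic branches. This is Rellich's theorem, applied on spectral subspaces where $\G$ is definite. Along such a branch, \eqref{eq:derivative} gives
\begin{equation}\label{eq:speed}
\vr'(s)=Q_s(v,v)/\G(v,v)>0 .
\end{equation}

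\begin{proposition}\label{prop:linear}
Let $\ga\in\Pp$ be elliptic and non-degenerate, with period $T$. Assume one of the following:
\begin{itemize}
\item[(L)] $T\ge\max(2,\pi/c_0)$ and $\bar s=\pi/(c_0T)$;
\item[(S)] $V$ and $T$ satisfy the hypotheses of Lemma \ref{lem:short}, and $\bar s$ is given by \eqref{eq:sbar}.
\end{itemize}
Then for every $\eta>0$ there is an admissible $\beta$ with $\|\beta\|\le\bar s+\eta$ such that $M(\beta)$ is not elliptic and $M(u\beta)$ does not have the eigenvalue one for any $u\in[0,1]$.
\end{proposition}

\begin{proof}
Choose $\psi$ as required by the relevant lemma, and equal to one near some free time $t_0$. In the brake case take $t_0\in(0,T/2)$. Choose a very small admissible $\beta_0$ such that the matrix $K(t_0)$ in \eqref{eq:normal} has simple spectrum on $e^\perp$. This remains true for $\beta_0+sB$, whatever the value of $s$. If $M_0=M(\beta_0)$ is not elliptic, take $\beta=\beta_0$. Assume from now on that it is elliptic.

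\smallskip\noindent{\bf Step 1: reaching a collision.}
If $M_0$ is not strongly stable, put $s_*=0$. Otherwise, increase $s$ from zero if $\vr_1+\vr_m<2\pi$, and decrease it if $\vr_1+\vr_m>2\pi$. Let $s_*$ be the first value at which strong stability fails.

In the first case $\vr_1$ increases, by \eqref{eq:speed}, and $\vr_1+\vr_m$ stays below $2\pi$. So every $\vr_j$ stays in $[\vr_1(0),2\pi-\vr_1(0)]$. In the second case every $\vr_j$ stays in $[2\pi-\vr_m(0),\vr_m(0)]$. In both cases, no eigenvalue of $M_s$ comes closer to one than the nearest eigenvalue of $M_0$.

We claim that $|s_*|\le\bar s$. In case (L), Lemma \ref{lem:long} and \eqref{eq:speed} show that $\vr_1+\vr_m$ moves toward $2\pi$ with speed at least $2c_0T$ while $|s|\le1$. This gives the bound. In case (S), neither $-1$ nor $e^{i\theta}$, for small $\theta>0$, is an eigenvalue of $M_s$ before $s$ reaches $s_*$. The corresponding indices are therefore constant, and Lemma \ref{lem:short} gives the bound.

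The matrix $M=M_{s_*}$ is elliptic, is not strongly stable and does not have the eigenvalue one. We will find an arbitrarily small admissible $\beta_1$ such that $M(\beta)$ is not elliptic for $\beta=\beta_0+s_*B+\beta_1$. This will finish the proof. Indeed, $u\beta$ is within $\|\beta_0\|+\|\beta_1\|$ of $\beta_0+us_*B$. The spectrum of $M_{us_*}$ stays at a distance from one that is bounded below uniformly for small $\beta_0$, and the spectrum is uniformly continuous on bounded sets of matrices.

\smallskip\noindent{\bf Step 2: $M$ has a Jordan block.}
This case is a theorem of Krein and Lyubarskii (see \cite{YS}), and we include the short proof. Let $\lambda$ be an eigenvalue that is not semisimple and let $p=\dim\ker(M-\lambda)$. Put
\[
f(s,r)=\det(M_s-\lambda e^{ir}).
\]
The range of $M-\lambda$ is the $\G$-orthogonal of its kernel. By \eqref{eq:derivative}, $\partial_sM_s$ at $s=s_*$ maps this kernel isomorphically onto the cokernel. So $f(\cdot,0)$ vanishes at $s_*$ to order exactly $p$.

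By \eqref{eq:complex}, the roots $s$ of $f(\cdot,r)$ are real for real $r$. A Puiseux series that is real for real $r$ of both signs is a power series. Hence, near $(s_*,0)$,
\[
f(s,r)=(\text{unit})\prod_{j=1}^p\big(s-s_*-g_j(r)\big)
\]
with real power series $g_j$ vanishing at zero. The sum of their orders is the algebraic multiplicity of $\lambda$, which exceeds $p$. So some $g_j$ has order at least two. For suitable real $s$ arbitrarily near $s_*$, the equation $g_j(r)=s-s_*$ then has a small non-real root. Thus $M_s$ is not elliptic, and we take $\beta_1=(s-s_*)B$.

\smallskip\noindent{\bf Step 3: controllability.}
For the remaining case we need more general perturbations. We claim that the forms $v\mapsto\int\la\beta_1y_v,y_v\ra$, with $\beta_1$ supported in a small interval around $t_0$, give all real quadratic forms on $\V_0$. The computation is that of \cite{Con,RR}.

Let $Y(t)$ be the $m\times2m$ matrix of the map $v\mapsto y_v(t)$ in a parallel frame. If the claim fails, there is a symmetric $Z\neq0$ with $YZY^T=0$ near $t_0$. Then $S=\dot YZY^T$ is antisymmetric. Its derivative $\dot YZ\dot Y^T$ is also symmetric, so it vanishes. Differentiating once more gives $KS=SK$. Since $K(t_0)$ has simple spectrum, $S(t_0)=0$. The $2m\times 2m$ matrix formed by $Y(t_0)$ and $\dot Y(t_0)$ is invertible, so $Z=0$. This contradiction proves the claim.

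If $\ga$ is not a brake orbit, the implicit function theorem now shows that every symplectic matrix near $M$ is obtained from a small admissible $\beta_1$.

If $\ga$ is a brake orbit, the same is true of the half period map $P:\V_0\to\V_{T/2}$, with $\beta_1$ extended evenly. Let $\rho$ and $\rho'$ be the antisymplectic involutions of $\V_0$ and $\V_{T/2}$ induced by $(\xi,\dot\xi)\mapsto(\xi,-\dot\xi)$. Then $M=\rho P^{-1}\rho'P$, and so $\rho M\rho=M^{-1}$. Replacing $P$ by $Pe^L$, where $L$ is a small Hamiltonian matrix with $\rho L\rho=-L$, replaces $M$ by $e^LMe^L$.

\smallskip\noindent{\bf Step 4: $M$ is semisimple.}
Now $\G$ is non-degenerate and indefinite on some eigenspace $\mathcal E=\ker(M-\lambda)$. Take $v\in\mathcal E\setminus\{0\}$ with $\G(v,v)=0$, and take it real if $\lambda=-1$. Its real and imaginary parts span an $M$-invariant isotropic subspace $\mathcal W\subset\V_0$. If $\ga$ is not a brake orbit, let $L$ be a Hamiltonian matrix equal to the identity on $\mathcal W$. Then $Me^{rL}$ has the eigenvalue $e^r\lambda$, and we are done.

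If $\ga$ is a brake orbit, we choose $v$ so that $\mathcal W$ and $\rho\mathcal W$ are paired non-degenerately by the symplectic form.
\begin{itemize}
\item If $\lambda=-1$, the two eigenspaces of $\rho$ in the real part of $\mathcal E$ are complementary Lagrangians. Take $v=v_++v_-$, with $v_+$ and $v_-$ in these eigenspaces and with non-zero symplectic product.
\item If $\lambda\ne-1$, the antilinear involution $\sigma w=\rho\bar w$ preserves $\mathcal E$, and $\G$ is real and indefinite on its fixed space. Choose $\G$-orthogonal fixed vectors $v_\pm$ with $\G(v_\pm,v_\pm)=\pm1$, and take $v=v_++iv_-$. Then $\G(v,v)=0$ and $\G(v,\sigma v)=2$. Since $\mathcal E$ and $\bar{\mathcal E}$ are $\G$-orthogonal, the pairing is non-degenerate.
\end{itemize}
Define $L$ to be $1$ on $\mathcal W$, $-1$ on $\rho\mathcal W$ and $0$ on the symplectic complement of their sum. Then $L$ is Hamiltonian and $\rho L\rho=-L$. The matrix $e^{rL}Me^{rL}$ has the eigenvalue $e^{2r}\lambda$, which is not on the unit circle for $r\ne0$.
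\end{proof}

\section{Perturbations of the potential}\label{sec:potential}

\subsection{Localization}
Let $\beta$ be admissible for $\ga\in\Pp$. A point $q$ near $\ga(\operatorname{supp}\beta)$ can be written as $q=\ga(t)+y$, with $y$ small and orthogonal to $\dot\ga(t)$. Fix a smooth $\chi:\R\to[0,1]$ equal to one on $(-\infty,-1]$ and to zero on $[0,\infty)$. Following \cite{Sh}, set
\[
\chi_L(r)=\chi\Big(\frac{\log(Lr)}{L}\Big),\qquad W_L(q)=\frac12\chi_L(|y|)\,\la\beta(t)y,y\ra .
\]
For large $L$ this is a smooth function supported in $\{|y|\le1/L\}$. It is well defined for brake orbits because $\beta$ is even. Since $r|\chi_L'|+r^2|\chi_L''|=O(1/L)$, we have
\begin{equation}\label{eq:W}
\nabla W_L=\chi_L\,\beta y+O(|y|/L),\qquad D^2W_L=\chi_L\,\beta+O(1/L).
\end{equation}
Along $\ga$, the function $W_L$ and its gradient vanish, and $D^2W_L=\beta$.

Given one admissible $\beta_\ga$ for each trace of $\Pp$, we also denote by $W_L$ the sum of these functions. For large $L$ their supports are disjoint, and each misses the other traces. So every $\ga\in\Pp$ is an orbit of $V+W_L$ with energy $E$ and linearized Poincar\'e map $M(\beta_\ga)$.

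\begin{lemma}\label{lem:nonew}
Suppose that the set $\Pp$ of all simple orbits of $V$ with period at most $\tau$ is finite. Suppose that $M(u\beta_\ga)^j$ does not have the eigenvalue one whenever $u\in[0,1]$, $\ga\in\Pp$ has period $T$, and $jT\le\tau$. Then, for large $L$, the simple orbits of $V+W_L$ with period at most $\tau$ are exactly those of $\Pp$.
\end{lemma}

\begin{proof}
Suppose that, along a sequence $L\to\infty$, there is another simple orbit $\ga_L$ with period $T_L\le\tau$. The Hessians are uniformly bounded, so $T_L$ is bounded below by \eqref{eq:period}. Moreover, $\nabla W_L\to0$ uniformly. After passing to a subsequence and shifting time, $\ga_L$ converges to some $\ga\in\Pp$ and $T_L\to jT\le\tau$. We may assume that the initial conditions of $\ga_L$ and $\ga$ lie on a fixed hyperplane transverse to $X(0)$. Let $d_L>0$ be the distance between them.

Both curves solve the equation for $V+W_L$. By Gronwall's inequality, $\xi_L=(\ga_L-\ga)/d_L$ is bounded in $C^2([0,\tau+1])$. Passing to a further subsequence, $\xi_L\to\xi$ in $C^1$ and $\chi_L(d_L)\to u\in[0,1]$.

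Let $t$ be a time near the support of $\beta_\ga$. The normal coordinate $y$ of $\ga_L(t)$ satisfies $y/d_L\to\Pi\xi(t)$. If $\Pi\xi(t)\ne0$, then $\log|y|-\log d_L$ is bounded, and hence $\chi_L(|y|)\to u$. Whether or not $\Pi\xi(t)$ vanishes, \eqref{eq:W} gives
\[
\nabla W_L(\ga_L(t))/d_L\to u\beta_\ga(t)\xi(t).
\]
At all other times both sides vanish. By bounded convergence, $\xi$ solves \eqref{eq:jacobi} with $\beta=u\beta_\ga$.

The two orbits have the same energy, so $(\xi,\dot\xi)(0)\in X(0)^\om$. This vector has norm one and is tangent to the chosen hyperplane. It therefore defines a non-zero $v\in\V_0$. Finally, the periodicity of $\ga_L$ and $\ga$ implies that $T_L-jT=O(d_L)$, and that $(\xi,\dot\xi)(jT)-(\xi,\dot\xi)(0)$ is a multiple of $X(0)$. Thus $M(u\beta_\ga)^jv=v$, a contradiction.
\end{proof}

\subsection{Non-degeneracy}
The next statement is a case of the bumpy theorem for potentials, whose complete proof, covering brake orbits, is due to Bernard \cite{Ber}. We recall the argument in our setting.

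\begin{lemma}\label{lem:bumpy}
Given $\tau$, there is an arbitrarily $C^\infty$-small perturbation of $V$, supported in a fixed ball, after which all periodic orbits with period at most $\tau$ are non-degenerate. In particular, there are finitely many of them.
\end{lemma}

\begin{proof}
The conclusion is an open condition. By \eqref{eq:period} it holds for small $\tau$. So it suffices to pass from $\tau$ to $3\tau/2$. We use two kinds of perturbation.

(a) Given finitely many simple orbits, add $W_L$ with $\beta=s\psi\Pi$, where $L$ is fixed and $s$ is small. The orbits persist. By \eqref{eq:complex}, the entire function $\det(M_s^j-\mathrm{Id})$ of $s$ is not identically zero. Hence any finitely many iterates can be made non-degenerate.

(b) Add a function that is supported near a free point of a simple orbit, vanishes on its trace and has normal gradient $g(t)$ along it. Consider an arc of the orbit that passes once through the support. To first order, its end point moves by the vector of $\V_t$ that is symplectically dual, up to sign, to $v\mapsto\int\la g,y_v\ra$. By \eqref{eq:normal}, every vector of $\V_t$ is obtained in this way.

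First apply (a) to the simple orbits with period at most $\tau$. Every orbit with period less than $2\tau$ that is not an iterate of one of these is simple.

Brake orbits with period $2t$ are the solutions $(q,t)$ of
\[
V(q)=E,\qquad\dot\ga_q(t)=0,
\]
where $\ga_q$ starts at rest at $q$. Varying $t$ moves $\dot\ga_q(t)$ along $\nabla V\ne0$. Together with (b), this shows that the system is a submersion in $(q,t,V)$ at each solution corresponding to a simple orbit. By compactness, finitely many perturbations of type (b) suffice. By Sard's theorem, a small combination of them leaves only finitely many brake orbits with period at most $3\tau/2$. Make these non-degenerate by (a).

The remaining orbits with period at most $3\tau/2$ cannot accumulate on the non-degenerate ones. They therefore form a compact set of simple orbits that are not brake orbits. At each of them, (b) shows that the fixed point equation of the Poincar\'e map is a submersion in the initial point and the potential. A second application of Sard's theorem finishes the proof.
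\end{proof}

\subsection{The inductive step}
Let $r_\tau(V)$ be the minimum of $2$ and of the spectral radii of the linearized Poincar\'e maps of the orbits with period at most $\tau$. By compactness, $r_\tau$ is lower semicontinuous in the $C^2$-topology. Moreover, $r_\tau(V)>1$ if and only if none of these orbits is elliptic.

\begin{proposition}\label{prop:step}
Suppose that $r_\tau(V)>1$ and that all orbits with period at most $3\tau/2$ are non-degenerate. Suppose that Proposition \ref{prop:linear} applies, with $\bar s\le S$, to every simple elliptic orbit with period in $(\tau,3\tau/2]$. Then for every $\eta>0$ there is a smooth $W$, supported in a fixed ball, such that
\[
\|W\|_{C^1}\le\eta,\qquad\|D^2W\|\le S+\eta,\qquad r_{3\tau/2}(V+W)>1,
\]
and $r_\sigma(V+W)=r_\sigma(V)$ for all $\sigma\le\tau$.
\end{proposition}

\begin{proof}
Let $\Pp$ be the finite set of simple orbits with period at most $3\tau/2$. For elliptic $\ga\in\Pp$ take $\beta_\ga$ from Proposition \ref{prop:linear}. For the others take $\beta_\ga=0$. An elliptic orbit has period greater than $\tau$, so its higher iterates have period greater than $3\tau/2$. Hence Lemma \ref{lem:nonew} applies. Take $W=W_L$ with $L$ large. The bounds follow from \eqref{eq:W} and the disjointness of the supports.
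\end{proof}

\section{Proof of Theorems A and C}\label{sec:AC}

\subsection{Proof of Theorem C}
Let $c_0$ be the constant of Lemma \ref{lem:long} for $2\Lambda$, and put $\tau_j=(3/2)^j\tau$. We construct smooth potentials $V^{(j)}$, starting with $V^{(0)}=V$, such that $r_{\tau_j}(V^{(j)})>1$.

Given $V^{(j)}$, first apply Lemma \ref{lem:bumpy} up to period $\tau_{j+1}$. Then apply Proposition \ref{prop:step}, in case (L), with $S=\pi/(c_0\tau_j)$. The result is $V^{(j+1)}$. We may arrange that
\[
\sum_j\|D^2V^{(j+1)}-D^2V^{(j)}\|\le\frac{4\pi}{c_0\tau}.
\]
If $C$ is large, all Hessians stay between $(2\Lambda)^{-1}$ and $2\Lambda$, and case (L) applies at every step.

The perturbation from Lemma \ref{lem:bumpy} is arbitrarily $C^2$-small. The one from Proposition \ref{prop:step} is arbitrarily $C^1$-small and leaves the earlier numbers $r_{\tau_i}$ unchanged. So we may impose two further conditions.
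\begin{itemize}
\item[(i)] For each $i$ there is $\eta_i>0$ such that $r_{\tau_i}(V^{(j)})>1+\eta_i$ for all $j\ge i$. This uses lower semicontinuity, and only finitely many inequalities at each step.
\item[(ii)] The sum of the $C^1$-norms of all perturbations made after $V^{(j)}$ is at most $\ep_j$. Here $\ep_j>0$ is chosen as follows. Consider any $C^2$ potential that is within $\ep_j$ of $V^{(j)}$ in the $C^1$-norm and has Hessian bounded by $2\Lambda$. We require each of its orbits with period at most $\tau_j$ to be within $2^{-j}$, in initial condition and in period, of a periodic orbit of $V^{(j)}$. Such an $\ep_j$ exists by \eqref{eq:period} and the Arzel\`a--Ascoli theorem.
\end{itemize}

The potentials $V^{(j)}$ converge in $C^2$ to a potential $V+W$, and $W$ satisfies the required bounds. Let $\ga$ be a periodic orbit of $V+W$ with period $T$, and choose $i$ with $T<\tau_i$. By (ii), $\ga$ is a limit of periodic orbits $\ga_j$ of $V^{(j)}$ whose periods tend to $T$. The Hessians converge uniformly, so the multipliers of $\ga_j$ converge to those of $\ga$. By (i), $\ga$ has a multiplier of modulus at least $1+\eta_i$. \qed

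\subsection{Proof of Theorem A}
In this proof, constants depend only on $a$ and $b$. Let $\Lambda=\max(2/a^2,2b^2)$, and let $T_*=K/\ep$ with $K$ a large constant. Put $\tau_j=(3/2)^j/b$, and let $J$ be the largest index with $\tau_J\le T_*$.

We construct smooth potentials $V^{(0)}=V_0,V^{(1)},\dots,V^{(J)}$ with $r_{\tau_j}(V^{(j)})>1$. By \eqref{eq:period}, $V_0$ has no orbit with period at most $\tau_0$. Write $d_j=\|D^2V^{(j)}-D^2V_0\|$. To obtain $V^{(j+1)}$, apply Lemma \ref{lem:bumpy}, changing the Hessian by at most $\delta$. Then apply Proposition \ref{prop:step} in case (S), with $d=d_j+\delta$ and $\eta\le\delta$. As long as \eqref{eq:sbar} holds, this gives
\[
d_{j+1}\le 9d_j+C_2(k+1)\delta T_* .
\]
Since $9<(3/2)^6$, we have $9^J\le(bT_*)^6$. So all the numbers $d_j$, and all the values of $\bar s$, are at most $C_3(k+1)\delta T_*^7$.

Choose $c$ so small that $(k+1)\delta\le c\,\ep^8$ implies $C_3(k+1)\delta T_*^8\le c_1$. Then \eqref{eq:sbar} holds at every step, and $d_j\le c_1/T_*$. For large $K$ this is at most $\min(\ep/2,a^2/2)$, so the Hessians stay between $\Lambda^{-1}$ and $\Lambda$.

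The potential $V^{(J)}$ has no elliptic orbit with period at most $\tau_J$, and $\tau_J\ge2T_*/3$. Theorem C removes all the remaining elliptic orbits. It changes the Hessian by at most $3C/(2T_*)$, which is at most $\ep/2$ for large $K$. Every perturbation used can be taken arbitrarily $C^1$-small, and all are supported in one ball. \qed

\section{Proof of Theorem B and of the applications}\label{sec:B}

\subsection{Proof of Theorem B}
Suppose first that $V$ is smooth and $b<2a$. For a periodic orbit $\ga$, let $\Gamma:S^1\to\Z$ be Bott's index function of the linearized flow on the spaces $\V_t$, in a trivialization given by a capping disk in $\Sigma_E$. We use three standard facts.
\begin{itemize}
\item[(1)] A smooth compact hypersurface of positive curvature in $\R^{2n}$ carries a closed orbit with $\Gamma(1)=n+1$. It is given by the minimum of Clarke's dual functional, which has Ekeland index zero \cite{Ek,Lon}.
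\item[(2)] The difference $\Gamma(-1)-\Gamma(1)$ is at most half the total algebraic multiplicity of the eigenvalues of modulus one of the linearized Poincar\'e map. See \cite{Lon} and the proof of \cite[Theorem 5.2]{AM}.
\item[(3)] The number $\Gamma(-1)$ equals the Morse index of $q_{\pi,0}$ with $\beta_0=0$. Indeed, this Morse index is the index at $-1$ of the full linearized flow in $\R^{2n}$ \cite[Chapter 7]{Lon}. That flow preserves the flag $\R X\subset X^\om$. Scaling its off-diagonal blocks to zero deforms it to the sum of the flow on $\V_t$ and the identity of a plane, without changing the nullity at $-1$.
\end{itemize}

Take $\ga$ as in (1), with period $T$. By \eqref{eq:period}, $\pi/T\le b/2<a$. So $q_{\pi,0}$ is negative definite on the span of the functions $e^{\pm i\pi t/T}u$, $u\in\C^n$. Thus $\Gamma(-1)\ge2n$, and $\Gamma(-1)-\Gamma(1)\ge n-1$. By (2), $\ga$ is elliptic.

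Fact (2) also gives $\Gamma(-1)\le2n$. This forces $T\le3\pi/a$, since otherwise $q_{\pi,0}$ would be negative on the functions $e^{\pm3i\pi t/T}u$ as well.

In the general case, mollify $V$ and add a small positive multiple of $|q|^2$. This produces smooth potentials with pinching ratio less than two, converging to $V$ in $C^2$ on compact sets. Their elliptic orbits have bounded periods. A subsequence converges to an elliptic orbit of $V$. \qed

\subsection{Proof of Corollary \ref{cor:pinching}}
If $\kappa\le2$, apply Theorem B. (For $n=1$ every periodic orbit is elliptic.) If $\kappa>2$, choose $1<a<b<\kappa$ with $b>2a$. Apply Theorem A with $k=0$, with $\ep\le\min(1,a^2-1,\kappa^2-b^2)$ and with sufficiently many equally spaced frequencies. \qed

\subsection{Proof of Corollary \ref{cor:chain}}
In orthonormal coordinates, $V_{\mu,n}$ is a harmonic oscillator with frequencies $(\mu+4\sin^2(\pi j/n))^{1/2}$. These are $C(\mu)/n$-dense in $[a,b]$, where $a^2=\mu$ and $b^2=\mu+4$. The inequality $b>2a$ is equivalent to $\mu<4/3$, and then Theorem A applies with $\ep$ a constant times $n^{-1/8}$. If $\mu>4/3$, take $\ep_0=(3\mu-4)/5$. Then $\mu+4+\ep_0=4(\mu-\ep_0)$, and Theorem B applies. \qed

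\subsection{Proof of Corollary \ref{cor:analytic}}
The absence of elliptic orbits with period at most $\tau$ is an open condition on the energy and on the potential in the $C^2$-topology, by compactness. Convolving the function $W$ of Theorem A with a narrow Gaussian gives a real analytic function that is arbitrarily $C^2$-close to $W$. This does not increase $\|D^2W\|$. \qed

\end{document}
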